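\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\kl}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Lines on Nilpotent Orbits]{Lines on nilpotent orbits of classical Lie algebras}
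\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Jordan types of the pencils $sA+tB$ whose nonzero members are
all conjugate to one nilpotent matrix, in each of the Lie algebras
$\mathfrak{sl}_n$, $\mathfrak{sp}_n$ and $\mathfrak{so}_n$. Equivalently, the
projectivized orbit of a nonzero nilpotent element $e$ of a classical Lie algebra
contains a line if and only if some cocharacter of the simply connected group
scales $e$ with weight one. For $\mathfrak{sl}_n$ we also classify the irreducible
components of the space of nilpotent matrix polynomials of any given degree and
constant Jordan type.
\end{abstract}

\maketitle

\section{Introduction}

The projectivization of a nonzero nilpotent orbit in a complex simple Lie algebra
always contains conics, which come from $\mathfrak{sl}_2$-triples. It need not
contain a line. For a matrix algebra, a line is a pencil $sA+tB$ which is nilpotent
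of the same Jordan type for {\em every} $(s,t)\ne (0,0)$. Whether a line exists is
known in two extreme cases:
\begin{itemize}
\item The minimal orbit contains lines unless the Lie algebra is symplectic
(see \cite{LM}).
\item The regular orbit of $\mathfrak{sl}_n$ contains lines exactly when $n$ is odd
(\cite{CRT}; see also \cite{MOR}).
\end{itemize}

Here we settle the question for all orbits of all classical Lie algebras
(Theorem \ref{main}). A nonzero orbit of Jordan type $\kl=(\kl_1,\dots,\kl_r)$
contains a line precisely in the following cases:
\begin{itemize}
\item In $\mathfrak{sl}_n$, when $\gcd(\kl)$ is odd or $n/\gcd(\kl)$ is even.
\item In $\mathfrak{sp}_n$, when every part of $\kl$ has even multiplicity.
\item In $\mathfrak{so}_n$, when some odd part is repeated, or when $\sum \kl_b^2$
is congruent modulo $16$ to the number of odd parts.
\end{itemize}
For instance, there are pencils of constant types $(6,2)$ and $(4,2,2)$, but none
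of type $(6)$, $(4)$, $(2)$ or $(4,2)$. The three conditions have a common
formulation in terms of cocharacters (Corollary \ref{cochar}).

The question lies between the study of linear spaces of nilpotent matrices
(\cite{Ge, MOR}) and that of linear spaces of matrices of constant rank (\cite{We}).
For commuting matrices in characteristic $p$, the analogous question is the
realization problem of Carlson, Friedlander and Pevtsova \cite{CFP}; our matrices
are not required to commute. Lines in the closure of an orbit, which may meet
smaller orbits, are studied by Kwon \cite{Kw}. We are not aware of an earlier
classification of the orbits which themselves contain a line, even for
$\mathfrak{sl}_n$.

A pencil is a map $\phi: V\ra V(1)$ on a trivial bundle $V$ over $\PP^1$. If $V$ is
allowed to be arbitrary, the pairs $(V,\phi)$ of constant Jordan type form a smooth
stack, and it is easy to write down points of it. The problem is then to decide
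whether $V$ is trivial at the general point of a component. At such a point all
sections of $V(-1)$ survive every deformation, and this forces a moment map
equation on them (Lemma \ref{petri}). For $\mathfrak{sl}_n$ the equation yields an
exact formula for $h^0(V(-1))$ (Proposition \ref{formula}), and with it all
components of the space of matrix polynomials of constant Jordan type
(Theorem \ref{components}). For $\mathfrak{sp}_n$ it rules out sections directly.
For $\mathfrak{so}_n$ it has to be combined with a second order equation
(Proposition \ref{elementary}).

The passage from maps to twisted sections of a quotient stack, and the twisted
self-duality \eqref{selfdual}, are as in the theory of twisted quasimaps
\cite[\S 4]{Kim}. Lemma \ref{petri} is a form of the classical Petri argument.
Proposition \ref{formula} is analogous to Schofield's formula for general quiver
representations \cite{Sch} and to Beauville's criterion for theta divisors on nodal
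curves \cite[\S 2]{Bea}. Inequalities similar to those of Theorem \ref{components}
occur in Bozec's description of the semistable components of the global nilpotent
cone in genus at least two \cite{Bo}. In the orthogonal case we use Mumford's
parity theorem \cite{Mu1} and the symplectic form on the image of a skew operator,
as in Kraft and Procesi \cite{KP}. The pairs of sections which we exclude at second
order resemble the exceptional singularities of Prym theta divisors \cite{Mu2}.

We do not treat the exceptional Lie algebras. The criterion of
Corollary \ref{cochar} does not extend to them unchanged (Remark \ref{G2}).

\section{Nilpotent orbits}

\subsection{Set-up}
Let $E$ be a complex vector space of dimension $n$. We consider three cases. In the
{\em linear} case $G=GL(E)$. In the {\em symplectic} (resp. {\em orthogonal}) case,
$E$ has a nondegenerate alternating (resp. symmetric) form $\lan\ ,\ \ran$ and $G$
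is its full isometry group. Let $\fg$ be the Lie algebra of $G$.

Fix a nilpotent $e\in\fg$ of Jordan type $\kl=(\kl_1\ge\dots\ge\kl_r)$, and write
$a_\ell$ for the multiplicity of $\ell$ in $\kl$. In the symplectic (resp.
orthogonal) case, the partitions which occur are those with $a_\ell$ even for all
odd (resp. even) $\ell$. In all cases the orbit $\OO_\kl=G\cdot e$ consists of all
elements of $\fg$ of type $\kl$; see \cite[\S 5.1]{CM}. In the orthogonal case
$\OO_\kl$ may have two connected components. They are exchanged by $G$, so one
contains a line if and only if the other does.

Let $A\subset\mathrm{End}(E)$ be the algebra of operators commuting with $e$, and
let $\fz=A\cap\fg$. When there is a form, $A$ is closed under the adjoint
$a\mapsto a^*$ because $e^*=-e$, and $\fz=\{a\in A: a^*=-a\}$.

\begin{Def}
A sequence of integers $w=(w_1,\dots,w_r)$ is called {\em admissible} if both $w$
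and $\kl-w$ are nonnegative and nonincreasing. For such $w$ put
\begin{equation}\label{Ew}
E_w:=\sum_{b=1}^r \ker e^{w_b}\cap \im e^{\kl_b-w_b}.
\end{equation}
\end{Def}

In any Jordan decomposition of $E$, the space $E_w$ is the direct sum over $b$ of
the kernel of $e^{w_b}$ on the $b$-th block. Note that $w_b$ depends only on $\kl_b$.

\begin{Lemma}\label{hyper}
The $A$-submodules of $E$ are exactly the spaces $E_w$. When there is a form,
$E_w^\perp=E_{\kl-w}$.
\end{Lemma}

\begin{proof}
The first statement is in \cite{FHL}; we recall the reason. The algebra $A$ is
generated by $e$, the projections to the blocks, the inclusions of shorter blocks
into longer ones, and the surjections of longer blocks onto shorter ones. A
subspace stable under the first two kinds of operators is a sum of kernels of
powers $e^{w_b}$ on the blocks. Stability under the other two says that $w$ and
$\kl-w$ are nonincreasing. For the second statement, $E$ is an orthogonal sum of
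$e$-stable subspaces in each of which all blocks have one length $\ell$. In such a
subspace $(\ker e^j)^\perp=\im e^j=\ker e^{\ell-j}$.
\end{proof}

\subsection{Pencils of constant Jordan type}
Since $\OO_\kl$ is stable under scaling, it defines a fiber bundle over $\PP^1$
inside the total space of $\fg\ot\cO(m)$. For $m\ge1$ let $X_{\kl,m}$ be the scheme
of its sections. Its points are the homogeneous $\fg$-valued polynomials $\phi(s,t)$
of degree $m$ which have type $\kl$ for all $(s,t)\neq(0,0)$. If $e\neq0$, then
$\PP(\OO_\kl)$ contains a line if and only if $X_{\kl,1}$ is nonempty.

\begin{Thm}\label{main}
Let $\gamma$ be the greatest common divisor of the parts of $\kl$, and let $\kappa$
be the number of odd parts. The scheme $X_{\kl,1}$ is nonempty if and only if:
\begin{enumerate}
\item in the linear case, $\gamma$ is odd or $n/\gamma$ is even;
\item in the symplectic case, $a_\ell$ is even for every $\ell$;
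\item in the orthogonal case, $a_\ell\ge2$ for some odd $\ell$, or
$\sum_b\kl_b^2\equiv\kappa \pmod{16}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Necessity is Proposition \ref{necessary}. Sufficiency is proven for (1) in
\S\ref{linear-existence}, for (2) in Section \ref{symplectic}, and for (3) in
\S\ref{orthogonal-existence}.
\end{proof}

\subsection{Symmetry}

\begin{Prop}\label{smooth}
Let $\dim\OO_\kl=2d$. If $X_{\kl,m}$ is nonempty, it is smooth of pure dimension
$(m+2)d$.
\end{Prop}

\begin{proof}
Let $T$ be the pullback by $\phi\in X_{\kl,m}$ of the vertical tangent bundle. The
map $x\mapsto[x,\phi]$ identifies $T$ with the quotient of $\fg\ot\cO$ by the
centralizer of $\phi$. Hence $H^1(T)=0$, and $X_{\kl,m}$ is smooth of dimension
$h^0(T)$ at $\phi$. The Kirillov--Kostant form $\mathrm{tr}(\phi[x,y])$ gives
\begin{equation}\label{selfdual}
T\cong T^\vee\ot\cO(m).
\end{equation}
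Thus $\deg T=md$ and $h^0(T)=md+2d$.
\end{proof}

\section{Twisted Nilpotent Bundles}

\subsection{The moduli stack}

\begin{Def}
A {\em twisted nilpotent bundle} of type $\kl$ is a vector bundle $V$ on $\PP^1$
with a map $\phi:V\ra V(m)$ which is nilpotent of type $\kl$ on every fiber. In the
symplectic (resp. orthogonal) case, $V$ also carries a nondegenerate alternating
(resp. symmetric) form $V\ot V\ra\cO$ for which $\phi$ is skew.
\end{Def}

By a family over a scheme $B$ we mean such data on $\PP^1\times B$ which, after
trivializing $\cO(m)$, are \'etale locally isomorphic to $(E,e)$. The last
condition is automatic for reduced $B$ of finite type, because $G\ra\OO_\kl$ is
smooth and surjective. Denote the stack of families by $\fN=\fN_{\kl,m}$. If it has
a point $(V,\phi)$, then it is the stack of torsors under the smooth affine group
scheme $\underline{\mathrm{Aut}}(V,\phi)$ over $\PP^1$. The stack of torsors under
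a smooth affine group scheme over a smooth projective curve is algebraic, locally
of finite type and smooth (\cite[Proposition 1]{He}). In particular the connected
components of $\fN$ are irreducible. The open substack on which $V$ is trivial is
$[X_{\kl,m}/G]$.

We regard $\im\phi^j$ as a subbundle of $V$, namely the image of $V(-jm)\ra V$.
Formula \eqref{Ew} then defines a subbundle $V_w\subset V$ in every family, and
$\deg V_w$ is constant on each component. For $z\in\PP^1$ we write $A_z$ and
$\fz_z$ for the analogues of $A$ and $\fz$ on the fiber at $z$. They are the fibers
of subbundles of $\mathcal{E}nd(V)$.

\subsection{Split bundles}
For $\ell\ge1$ and $c\in\frac{m(\ell-1)}2+\ZZ$, let
\[
J(\ell,c):=\bigoplus_{j=0}^{\ell-1}\cO\Bigl(c-\frac{m(\ell-1)}2+mj\Bigr).
\]
Let $\phi$ kill the summand $j=0$ and map the $j$-th summand identically to the
$(j-1)$-st summand of $J(\ell,c)(m)$. This is a twisted nilpotent bundle of type
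$(\ell)$ and degree $\ell c$. Its dual, with the operator $-\phi^\vee$, is
isomorphic to $J(\ell,-c)$. Hence
\[
H(\ell,c):=J(\ell,c)\oplus J(\ell,c)^\vee
\]
is a symplectic or an orthogonal bundle of type $(\ell,\ell)$, according to the
hyperbolic form which we put on it. For odd $\ell$ the bundle $J(\ell,0)$ is itself
orthogonal: pair the summands $j$ and $\ell-1-j$ with the sign $(-1)^j$.

For any twisted nilpotent bundle, consider as in \cite{BP} the bundle
\[
F_\ell:=(\ker\phi\cap\im\phi^{\ell-1})/(\ker\phi\cap\im\phi^{\ell})
\]
of rank $a_\ell$.

\begin{Lemma}\label{graded}
The component of $(V,\phi)$ contains a point whose underlying pair is
\[
\gr V=\bigoplus_\ell F_\ell\ot J\Bigl(\ell,\frac{m(\ell-1)}2\Bigr).
\]
When there is a form, $F_\ell\cong F_\ell^\vee\ot\cO(-m(\ell-1))$.
\end{Lemma}

\begin{proof}
Let $M_\bullet$ be the weight filtration of $\phi$, so that
$\phi M_j\subset M_{j-2}(m)$ and $\phi^j$ induces isomorphisms
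$\gr_j\cong\gr_{-j}(jm)$. The fibers of $M_j$ are $A_z$-submodules, and each $M_j$
is one of the subbundles $V_w$. When there is a form, $M_j^\perp=M_{-j-1}$. The
Rees bundle $\sum_j\tau^jM_j[\tau]$ on $\PP^1\times\mathrm{Spec}\,\CC[\tau]$
therefore carries the operator $\tau^{-2}\phi$, and the form extends to it and
stays nondegenerate. Its fiber at $\tau=0$ is the associated graded bundle, which
still has type $\kl$. The displayed formula is the primitive decomposition of that
fiber. The form pairs the summand $F_\ell$ of $\gr_{1-\ell}$ perfectly with the
summand $F_\ell(m(\ell-1))$ of $\gr_{\ell-1}$.
\end{proof}

\subsection{Obstructions}
In this subsection $m=1$. If $V$ is orthogonal, then $V(-1)$ has a nondegenerate
quadratic form with values in $\cO(-2)\cong\omega_{\PP^1}$. By Mumford's theorem
\cite{Mu1}, the {\em parity}
\[
\pi(V):=h^0(V(-1)) \bmod 2
\]
is constant in connected families. The number $h^0(V(-1))$ is the sum of the
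positive degrees in the splitting of $V$. For $H(\ell,c)$ this is the sum of the
absolute values of the degrees in $J(\ell,c)$. Thus
\begin{equation}\label{parity}
\pi(J(\ell,0))\equiv\frac{\ell^2-1}8\quad(\ell\text{ odd}),\qquad
\pi(H(\ell,c))\equiv \ell c .
\end{equation}
For even $\ell$ the integer $2c$ is odd, so
$\ell c\equiv \ell/2\equiv 2\ell^2/8 \pmod 2$. Consequently, if a bundle of type
$\kl$ is a sum of bundles $J(\ell,0)$ with $\ell$ odd and $H(\ell,c)$ with $\ell$
even, then its parity is
\begin{equation}\label{totalparity}
\frac18\Bigl(\sum_b\kl_b^2-\kappa\Bigr)\bmod 2 .
\end{equation}

\begin{Prop}\label{necessary}
Let $(V,\phi)$ be a point of $\fN_{\kl,1}$. Assume that $\deg V=0$ in the linear
case and that $\pi(V)=0$ in the orthogonal case. Then $\kl$ satisfies the condition
of Theorem \ref{main}.
\end{Prop}

\begin{proof}
In the linear case, Lemma \ref{graded} gives
$0=\sum_\ell\ell\deg F_\ell+\sum_b\binom{\kl_b}2$, so $\gamma$ divides
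$\sum_b\binom{\kl_b}2$. If $\gamma$ is even, then
$\binom{\kl_b}2\equiv-\kl_b/2\pmod\gamma$. Hence $\gamma$ divides $n/2$.

In the symplectic case, Lemma \ref{graded} gives $2\deg F_\ell=-a_\ell(\ell-1)$.
So $a_\ell$ is even for even $\ell$, and it is always even for odd $\ell$.

In the orthogonal case, suppose that no odd part is repeated. By
Lemma \ref{graded} the splitting type of $F_\ell$ is symmetric about $-(\ell-1)/2$.
For odd $\ell$ this says that $F_\ell$ is zero or $\cO(-(\ell-1)/2)$. For even
$\ell$ it arranges the summands of $F_\ell$ in pairs. So $\gr V$ is, as a vector
bundle, a sum of the kind considered in \eqref{totalparity}. Since
$\pi(\gr V)=\pi(V)=0$, the congruence follows.
\end{proof}

\subsection{General bundles}

\begin{Def}
A point $(V,\phi)$ of $\fN$ is called {\em $w$-general} if $h^0(V_w(-1))$ has the
smallest value which it takes on the component of $(V,\phi)$. It is called
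{\em general} if it is $w$-general for every admissible $w$.
\end{Def}

These are finitely many nonempty open conditions on each irreducible component, so
every component has general points.

We shall use the following deformations. Let $z\in\PP^1$, let $\zeta$ be a local
coordinate centered at $z$, and let $a\in\fz_z$. Extend $a$ to a local section of
the bundle with fibers $\fz_z$. Inside the rational sections of $V[\ve]$, where
$\ve^2=0$, define
\begin{equation}\label{schiffer}
V_\ve:=\begin{cases}
(1+\ve a/\zeta)\,V[\ve] & \text{near } z,\\
V[\ve] & \text{away from } z .
\end{cases}
\end{equation}
The operator $1+\ve a/\zeta$ commutes with $\phi$ and preserves the form, if there
is one. So $V_\ve$ is a deformation of $(V,\phi)$ in $\fN$.

\begin{Lemma}\label{petri}
Let $(V,\phi)$ be $w$-general and put $W=V_w$.
\begin{enumerate}
\item For every deformation of $(V,\phi)$ over a local Artin $\CC$-algebra
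$\Lambda$ and every quotient $\Lambda'$ of $\Lambda$, the restriction
$H^0(W_\Lambda(-1))\ra H^0(W_{\Lambda'}(-1))$ is surjective.
\item If $v\in H^0(W(-1))$ and $\xi\in H^0(W^\vee(-1))$, then
\[
\xi(z)\bigl(a\,v(z)\bigr)=0\quad\text{for all } z\in\PP^1,\ a\in\fz_z .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1): The deformation is pulled back from a smooth chart of $\fN$. The chart is
reduced, and $h^0(W(-1))$ is constant near our point by semicontinuity. By
Grauert's theorem the direct image of $W(-1)$ is locally free there and commutes
with base change.

For (2): Lift $v$ to a section $v+\ve x$ of $W_\ve(-1)$ for the deformation
\eqref{schiffer}. Then $x$ is a rational section of $W(-1)$, regular away from $z$,
with the same polar part as $av/\zeta$. So $\xi(x)$ is a rational section of
$\cO(-2)\cong\omega_{\PP^1}$ with at most one pole, which is simple. Its residue
must vanish.
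\end{proof}

\begin{Lemma}\label{span}
Let $S$ be a subspace of $H^0(V(-1))$. There is an admissible $w$ such that
$S\subset H^0(V_w(-1))$ and, for all but finitely many $z$, the values of $S$
generate the fiber of $V_w(-1)$ at $z$ as an $A_z$-module.
\end{Lemma}

\begin{proof}
For each $w$, the set of points at which the values of $S$ lie in $V_w(-1)$ is
closed. It is therefore finite or all of $\PP^1$. Remove those of these sets which
are finite, and apply Lemma \ref{hyper} at the remaining points.
\end{proof}

\section{The Linear Case}

\subsection{Components}
In this subsection $m\ge1$ is arbitrary.

\begin{Prop}\label{formula}
If $(V,\phi)$ is general, then
\[
h^0(V(-1))=\max_w\ \deg V_w ,
\]
where $w$ runs over the admissible sequences.
\end{Prop}

\begin{proof}
For every $w$ we have $h^0(V(-1))\ge\chi(V_w(-1))=\deg V_w$. For the converse, let
$W=V_w$ be given by Lemma \ref{span} for $S=H^0(V(-1))$. Since $\fz_z=A_z$,
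Lemma \ref{petri}(2) shows that every $\xi\in H^0(W^\vee(-1))$ vanishes on almost
all fibers of $W$. Hence $H^1(W(-1))=0$ by Serre duality, and
$h^0(V(-1))=h^0(W(-1))=\deg W$.
\end{proof}

Let $L$ be the set of distinct parts of $\kl$. For admissible $w$, write $w(\ell)$
for the common value of the $w_b$ with $\kl_b=\ell$. For
$\mathbf d=(d_\ell)\in\ZZ^L$ define
\[
D_{\mathbf d}(w):=\sum_{\ell\in L}
\Bigl(w(\ell)\,d_\ell+m\,a_\ell\binom{w(\ell)}2\Bigr).
\]

\begin{Thm}\label{components}
In the linear case, the map $\phi\mapsto(\deg F_\ell)_{\ell\in L}$ induces a
bijection from the set of irreducible components of $X_{\kl,m}$ to the set of
$\mathbf d\in\ZZ^L$ such that
\[
D_{\mathbf d}(\kl)=0\quad\text{and}\quad D_{\mathbf d}(w)\le0
\ \text{ for every admissible } w .
\]
\end{Thm}

\begin{proof}
The stack of vector bundles of given rank and degree on $\PP^1$ is connected. So by
Lemma \ref{graded}, the degrees $d_\ell=\deg F_\ell$ identify the set of components
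of $\fN$ with $\ZZ^L$. Computing on $\gr V$, we find
$\deg V_w=D_{\mathbf d}(w)$.

A bundle $V$ on $\PP^1$ is trivial if and only if $\deg V=0$ and $h^0(V(-1))=0$. By
Proposition \ref{formula}, the component $\mathbf d$ meets the open substack
$[X_{\kl,m}/G]$ exactly when the stated conditions hold. The intersection is then
irreducible. Since $G$ is connected, so is its preimage in $X_{\kl,m}$, which is
irreducible by Proposition \ref{smooth}.
\end{proof}

\subsection{Existence of pencils}\label{linear-existence}
We prove the sufficiency of Theorem \ref{main}(1). Let $m=1$ and consider
$V=\bigoplus_bJ(\kl_b,c_b)$, where $2c_b$ is an integer congruent to $\kl_b-1$
modulo $2$. Writing $u=\kl-w$, we have
\[
\deg V_w=\sum_bw_bc_b-\frac12\sum_bw_bu_b .
\]
By Theorem \ref{components}, it suffices to choose the $c_b$ so that
\begin{equation}\label{goal}
\sum_b\kl_bc_b=0,\qquad
2\sum_bw_bc_b\le\sum_bw_bu_b\quad\text{for all admissible } w .
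\end{equation}

Let $q$ be the largest power of $2$ dividing $\gamma$, and fix an index $o$ with
$\kl_o/q$ odd. Let $b_1<\dots<b_k$ be the indices $b\ne o$ for which $\kl_b$ is
even. Put
\[
c_{b_j}=(-1)^{j-1}\frac{\kl_o}{2q},\qquad
c_o=-\frac1{2q}\sum_{j=1}^k(-1)^{j-1}\kl_{b_j},
\]
and $c_b=0$ for the remaining indices, whose parts are odd.

The congruence for $2c_b$ is clear when $b\ne o$. If $q=1$, then $\kl_o$ is odd and
$2c_o$ is even. If $q>1$, then $\kl_o$ is even, the $b_j$ are all the indices other
than $o$, and $n/q$ is even by hypothesis. So $2c_o\equiv(n-\kl_o)/q$ is odd. Thus
the congruence holds for $b=o$ as well.

The equality in \eqref{goal} holds by construction. The inequality is obvious if
$k=0$. Otherwise, using $w_b\kl_o-w_o\kl_b=w_bu_o-w_ou_b$, we get
\[
2q\sum_bw_bc_b=u_o\sum_j(-1)^{j-1}w_{b_j}-w_o\sum_j(-1)^{j-1}u_{b_j}.
\]
An alternating sum of a nonnegative nonincreasing sequence lies between zero and
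its first term. So the right side is at most $u_ow_{b_1}$. For $i=\min\{o,b_1\}$ we
have $u_ow_{b_1}\le u_iw_i$, because $u$ and $w$ are nonincreasing. This proves
\eqref{goal}. \qed

\section{The Symplectic Case}\label{symplectic}

From now on $m=1$. We prove the sufficiency of Theorem \ref{main}(2). Since all
multiplicities are even, there is a symplectic bundle $V^0$ of type $\kl$ which is
a sum of bundles $H(\ell,0)$ with $\ell$ odd and $H(\ell,\frac12)$ with $\ell$
even. Let $(V,\phi)$ be general in its component. As $\deg V=0$, it is enough to
show that every $v\in H^0(V(-1))$ vanishes.

Lemma \ref{petri}(2) with $W=V$ and $\xi=\lan\,\cdot\,,v\ran$ gives
$\lan av,v\ran=0$ at $z$ for all $a\in A_z$ with $a^*=-a$. If $a^*=a$, then
$\lan av,v\ran=\lan v,av\ran=-\lan av,v\ran$, so the same equation holds. It
therefore holds for all $a\in A_z$. Since $\lan av,bv\ran=\lan b^*av,v\ran$, the
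module $A_zv(z)$ is isotropic.

By Lemmas \ref{span} and \ref{hyper}, $v$ is a section of $V_w(-1)$ for some $w$
with $2w_b\le\kl_b$ for all $b$. On a block $J(\kl_b,c)$ of $V^0$, the summands of
$V^0_w$ have degree at most
\[
c-\frac{\kl_b-1}2+w_b-1\le c-\frac12\le0 .
\]
Hence $h^0(V_w(-1))\le h^0(V^0_w(-1))=0$, and $v=0$. \qed

\section{The Orthogonal Case}

For a symmetric form, the equation $\lan av,v\ran=0$ with $a\in\fz$ is empty. We
must compare two sections instead.

\subsection{Elementary bundles}

\begin{Def}
The orthogonal bundles $J(\ell,0)$ and $H(\ell,1)$ with $\ell$ odd, and
$H(\ell,\frac12)$ with $\ell$ even, are called {\em elementary}.
\end{Def}

\begin{Prop}\label{elementary}
Let $(V,\phi)$ be general in the component of an elementary bundle, and let
$I=\im\phi$. Then $H^0(I(-1))=0$ and $h^0(V(-1))\le1$.
\end{Prop}

We first record a fact from linear algebra.

\begin{Lemma}\label{algebra}
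Suppose that all blocks of $e$ have the same length $\ell\ge2$. Let $R=\CC[e]$ and
let $v\in E\setminus eE$.
\begin{enumerate}
\item If $x\in E$ is orthogonal to $\fz v$, then $x=fv$ for some $f\in R$ with
$f^*=f$.
\item There is $a\in\fz$ with $\lan av,ev\ran\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1): The $R$-module $E$ is free and $v$ is part of a basis, so $Av=E$. Applying
the hypothesis to $a-a^*$ gives
\begin{equation}\label{swap}
\lan av,x\ran=\lan v,ax\ran\quad\text{for all } a\in A .
\end{equation}
Let $p\in A$ be a projection with kernel $Rv$. For every $a\in A$ we have
$\lan a^*v,px\ran=\lan v,apx\ran=\lan apv,x\ran=0$. Hence $px=0$, that is, $x=fv$
with $f\in R$. Now \eqref{swap} reads $\lan av,fv\ran=\lan f^*v,av\ran$ for all
$a$. So $fv=f^*v$, and $f=f^*$ because $Rv$ is free.

For (2): Otherwise (1) would give $e^*=e$, whereas $e^*=-e\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{elementary}]
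Let $V^0$ be the elementary bundle. If $\ell=1$, then $I=0$ and $V^0$ is $\cO$ or
$\cO(1)\oplus\cO(-1)$, so the statement is clear. Assume that $\ell\ge2$.

\medskip
\noindent{\em Step 1: $H^0(I(-1))=0$.}
The formula $\sigma(\phi x,\phi y)=\lan\phi x,y\ran$, for local sections $x,y$ of
$V(-1)$, defines an alternating form $\sigma:I\ot I\ra\cO(-1)$. The adjoint of
$a\in A_z$ with respect to $\sigma$ is again $a^*$.

Let $v\in H^0(I(-1))$. The product of $\sigma(\,\cdot\,,v)$ with any linear form is
a section of $I^\vee(-1)$. By Lemma \ref{petri}(2) for $W=I$, we have
$\sigma(av,v)=0$ at $z$ for all $a\in\fz_z$. Exactly as in
Section \ref{symplectic}, it follows that $A_zv(z)$ is isotropic for $\sigma$. All
blocks have length $\ell$, so Lemma \ref{span} shows that $v$ is a section of
$(\ker\phi^j)(-1)$ for some $j\le\ell-1$ such that $\ker\phi^j$ is
$\sigma$-isotropic. This means $\lan\ker\phi^j,\ker\phi^{j+1}\ran=0$, that is,
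$2j+1\le\ell$. On a block $J(\ell,c)$ of $V^0$, the summands of $\ker\phi^j$ have
degree at most
\[
c-\frac{\ell-1}2+j-1\le c-1\le0 .
\]
Since $V$ is general, $v=0$.

\medskip
\noindent{\em Step 2: The splitting of $V$.}
If $v\in H^0(V(-2))$, then $\phi v\in H^0(I(-1))=0$. So $v$ takes values in
$\ker\phi\subset I$, and $v=0$ by Step 1. As $V$ is self-dual, all its summands
have degree $1$, $0$ or $-1$.

Let $S=H^0(V(-1))$ and let $\cS=S\ot\cO(1)\subset V$. Then $\cS^\perp$ is the sum
of the summands of degree $1$ and $0$. The quotient $\cS^\perp/\cS$ is a trivial
bundle $U\ot\cO$, and the induced form on it is constant. Every global section of
$V$ lies in $\cS^\perp$ and has constant image in $U$.

Fix an affine line in $\PP^1$ with coordinate $\zeta$, and trivialize $\cO(1)$ on
it. Let $z$ be a point of this line, let $a\in\fz_z$, and let $v\in S$. By
Lemma \ref{petri}(2) for $W=V$, the vector $av(z)$ lies in the fiber of
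$\cS^\perp$. Denote its image in $U$ by $[av]$.

\medskip
\noindent{\em Step 3: The second order equation.}
We claim that for all $v,v'\in S$, all points $z_1,z_2$ of the affine line, and all
$a\in\fz_{z_1}$ and $b\in\fz_{z_2}$,
\begin{equation}\label{second}
\lan[av],[bv']\ran=\lan[av'],[bv]\ran .
\end{equation}
If $z_1=z_2$, the difference of the two sides is $\lan(ab-ba)v,v'\ran$, which
vanishes by Lemma \ref{petri}(2).

Let $z_1\ne z_2$. Let $V_\ve$ be the deformation \eqref{schiffer} given by $a$ at
$z_1$. Deform it further by $1+\delta b/(\zeta-z_2)$ at $z_2$, to obtain a family
over $\CC[\ve,\delta]/(\ve^2,\delta^2)$. By Lemma \ref{petri}(1), we can lift $v$
and $v'$ to sections
\[
v_\ve=v+\ve x,\qquad v'_\ve=v'+\ve x'
\]
of $V_\ve(-1)$, and then lift $v_\ve$ to a section $v_\ve+\delta y$ of the two
parameter family. Here $y$ is a rational section of $V_\ve(-1)$, regular away from
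$z_2$, with the same polar part as $bv_\ve/(\zeta-z_2)$. The pairing
$\lan y,v'_\ve\ran$ is a rational section of $\omega_{\PP^1}[\ve]$ with at most one
pole, which is simple. Its residue vanishes, so $\lan bv_\ve,v'_\ve\ran=0$ at
$z_2$. Since $b^*=-b$, the coefficient of $\ve$ gives
\begin{equation}\label{coefficient}
\lan x,bv'\ran=\lan x',bv\ran\quad\text{at } z_2 .
\end{equation}
Now $(\zeta-z_1)x$ is a global section of $V$ whose value at $z_1$ is $av(z_1)$.
Its constant image in $U$ is therefore $[av]$. Likewise the image of
$(\zeta-z_1)x'$ is $[av']$. Multiplying \eqref{coefficient} by $z_2-z_1$ gives
\eqref{second}.

\medskip
\noindent{\em Step 4: $\dim S\le1$.}
Let $v,v'\in S$ be nonzero. By Step 1, the set $Z$ of points of the affine line at
which neither $v$ nor $v'$ lies in $I$ is cofinite. Let $z\in Z$. By
Lemmas \ref{petri}(2) and \ref{algebra}(1),
\[
v'(z)=f_z\,v(z),\qquad f_z\in\CC[\phi(z)],\quad f_z^*=f_z .
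\]
Let $h(z)$ be the constant term of $f_z$. It is the ratio of the images of $v'$ and
$v$ in $V/I$, so $h$ is a rational function.

Let $U_0\subset U$ be the span of the vectors $[av]$ with $z\in Z$ and $a\in\fz_z$.
If $a\in\fz_z$, then $af_z\in\fz_z$, because $f_z$ is self-adjoint and central in
$A_z$. Hence $[av']=[af_zv]$ lies in $U_0$. Let $\overline U$ be the quotient of
$U_0$ by the radical of the form restricted to $U_0$. If $\sum_i[a_iv]$ lies in
that radical, then \eqref{second} gives
\[
\Bigl\langle\sum_i[a_iv'],[bv]\Bigr\rangle
=\Bigl\langle\sum_i[a_iv],[bv']\Bigr\rangle=0
\]
for every generator $[bv]$ of $U_0$. So the rule $[av]\mapsto[av']$ defines a
linear operator $\Phi$ on $\overline U$. This operator does not depend on $z$.

For $z\in Z$, the map $\fz_z\ra\overline U$, $a\mapsto[av]$, is nonzero by
Lemma \ref{algebra}(2). It intertwines multiplication by $f_z$ with $\Phi$, and
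$f_z-h(z)$ is nilpotent. Thus $h(z)$ is an eigenvalue of $\Phi$ for every $z\in Z$.
It follows that $h$ is constant. Then $v'-hv$ is a section of $I(-1)$, and $v'=hv$
by Step 1.
\end{proof}

\subsection{Existence of pencils}\label{orthogonal-existence}

\begin{Lemma}\label{pairs}
Let $V^0$ be an elementary bundle of parity $0$, or the orthogonal sum of two
elementary bundles of parity $1$. Then the component of $V^0$ contains a point
whose underlying bundle is trivial.
\end{Lemma}

\begin{proof}
The first case follows from Proposition \ref{elementary} and the invariance of the
parity.

In the second case, deform the two summands to general points $V'$ and $V''$ of
their own components. By Proposition \ref{elementary}, $H^0(V'(-1))$ and
$H^0(V''(-1))$ are spanned by sections $v'$ and $v''$ which do not lie in the image
of $\phi$. Since $\im\phi=(\ker\phi)^\perp$, at a general point $z$ there are
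vectors $k'\in V'_z$ and $k''\in V''_z$ killed by $\phi$ with
$\lan v',k'\ran\ne0$ and $\lan v'',k''\ran\ne0$. The operator
\[
a=\lan\,\cdot\,,k'\ran k''-\lan\,\cdot\,,k''\ran k'
\]
on the fiber of $V=V'\oplus V''$ is skew and satisfies $a\phi=\phi a=0$. Moreover
$\lan av',v''\ran\ne0$. By Lemma \ref{petri}(2), the value $h^0(V(-1))=2$ is not
the smallest one on the component. The smallest value is even, so it is $0$.
\end{proof}

We now prove the sufficiency of Theorem \ref{main}(3). Take a copy of $J(\ell,0)$
for each odd part $\ell$ of $\kl$, and $a_\ell/2$ copies of $H(\ell,\frac12)$ for
each even $\ell$. The parity of their sum is \eqref{totalparity}. If it is $1$,
then by hypothesis some odd part $\ell$ is repeated. In that case replace two
copies of $J(\ell,0)$ by $H(\ell,1)$, which changes the parity by \eqref{parity}.

We obtain a sum of elementary bundles, of type $\kl$, in which an even number of
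summands have parity $1$. Group these summands in pairs and apply
Lemma \ref{pairs}. The orthogonal sum of the resulting bundles is trivial, and it
gives a point of $X_{\kl,1}$. \qed

\subsection{A uniform criterion}

\begin{Cor}\label{cochar}
Let $\widetilde G$ be $SL_n$, $Sp_n$ or $Spin_n$, and let $e$ be a nonzero
nilpotent element of its Lie algebra. The projectivized orbit of $e$ contains a
line if and only if there is a cocharacter $\nu:\CC^\times\ra\widetilde G$ with
$\mathrm{Ad}(\nu(t))\,e=te$ for all $t$.
\end{Cor}

\begin{proof}
A cocharacter of $G$ which scales $e$ with weight one is a grading
$E=\bigoplus_jE^j$ with $eE^j\subset E^{j+1}$ and, when there is a form,
$\lan E^i,E^j\ran=0$ for $i+j\neq0$. It defines a point
$V=\bigoplus_jE^j\ot\cO(-j)$ of $\fN_{\kl,1}$. In the linear case, the cocharacter
lies in $SL_n$ exactly when $\deg V=0$. In the orthogonal case, it lifts to
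$Spin_n$ exactly when the sum of its positive weights is even, that is, when
$\pi(V)=0$. So if $\nu$ exists, Proposition \ref{necessary} and Theorem \ref{main}
give a line.

Conversely, if there is a line, then $\kl$ satisfies the condition of
Theorem \ref{main}. The sums of bundles $J(\ell,c)$ and $H(\ell,c)$ chosen in the
three existence proofs come from gradings as above. They have degree zero, and
parity zero in the orthogonal case.
\end{proof}

\begin{Rmk}\label{G2}
The criterion fails for the regular orbit of $G_2$. The half sum $\rho^\vee$ of the
positive coroots is a cocharacter which scales a regular nilpotent $e$ with weight
one. The centralizer of $e$ is the vector group spanned by $e$ and a root vector
for the highest root $\theta$, and its twist over $\PP^1$ is
$\cO(-1)\oplus\cO(-5)$. Since $H^1(\cO(-1))=0$, every $G_2$-bundle with an
everywhere regular nilpotent $\cO(1)$-twisted field reduces to the subgroup
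generated by the maximal torus and the root groups of $\pm\theta$. Up to sign, it
is then given by a cocharacter in $\rho^\vee+\ZZ\theta^\vee$. This set does not
contain $0$, so the bundle is never trivial.
\end{Rmk}

\end{document}
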